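\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=0.96in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathbb{H}_{d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Exponential integrability for matrix-valued functions]{Exponential integrability for matrix-valued functions under the scalar log-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbst and Bobkov--G\"otze showed that a log-Sobolev inequality yields exponential integrability of real functions in terms of their gradients. For functions $F$ with values in $d\times d$ Hermitian matrices, such estimates have required a curvature condition or a matrix-valued log-Sobolev inequality. We show that the ordinary scalar inequality already gives
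\begin{align*}
\E\,\|F-\E F\|\leq C\sqrt{\log d\,\log\log d}\ \Big(\E\,\Big\|\sum_{j}(\partial_{j}F)^{2}\Big\|\Big)^{1/2}
\end{align*}
with an absolute constant $C$, together with the corresponding exponential inequality. This is optimal up to the factor $\sqrt{\log\log d}$, and it also holds for reversible Markov chains satisfying a modified log-Sobolev inequality. The main ingredient is that a Markov kernel which contracts scalar entropy also contracts functions with values in an arbitrary normed space, with a loss given by the type $2$ constant and a logarithm of the dimension. As applications we obtain Poincar\'e inequalities in uniformly smooth spaces and a data processing estimate for quantum states.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^{n}$ which satisfies the log-Sobolev inequality
\begin{align}\label{lsi}
\Ent\, g^{2}(X)\leq 2\,\E\,|\nabla g(X)|^{2}
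\end{align}
for all locally Lipschitz $g$, where $\Ent\,\xi=\E\,\xi\log\xi-\E\xi\,\log\E\xi$. By a theorem of Bobkov--G\"otze \cite{BG}, every integrable locally Lipschitz $f:\R^{n}\to\R$ obeys
\begin{align}\label{bg}
\log\E\,e^{f(X)-\E f}\leq\frac{1}{2\alpha-1}\log\E\,e^{\alpha|\nabla f(X)|^{2}},\qquad\alpha>1/2.
\end{align}
The endpoint $\alpha=1/2$ in Gauss space was studied by Ivanisvili--Russell \cite{IR}. Much of the value of (\ref{bg}) comes from the fact that it uses nothing about $X$ except (\ref{lsi}). Does (\ref{lsi}) have the same effect on random matrices?

Let $\Hd$ be the space of $d\times d$ Hermitian matrices with the operator norm $\|\cdot\|$. Throughout, $d\geq3$, and $C,c$ denote positive absolute constants. For $F:\R^{n}\to\Hd$ the role of $|\nabla f|^{2}$ is played by
\begin{align*}
\Gamma(F)=\sum_{j=1}^{n}(\partial_{j}F)^{2}.
\end{align*}
Applied to $f=\|F-\E F\|$, the inequality (\ref{bg}) controls the fluctuations of $f$ but says nothing about its mean. The difficulty is therefore to bound $\E\,\|F-\E F\|$. When $\|\Gamma(F)\|\leq1$ the following is known:
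\begin{align}
&\E\,\|F-\E F\|\leq C\log d, && X \text{ satisfies the Poincar\'e inequality with constant } 1,\label{k1}\\
&\E\,\|F-\E F\|\leq C\sqrt{\log d}, && X \text{ has density } e^{-u} \text{ with } \mathrm{Hess}\,u\geq \mathrm{I},\label{k2}\\
&\E\,\|F-\E F\|\leq C\sqrt{\log d}, && X \text{ satisfies (\ref{lsi}) and } F \text{ is affine}.\label{k3}
\end{align}
The estimate (\ref{k1}) comes from the works of Aoun--Banna--Youssef \cite{ABY}, Huang--Tropp \cite{HT1} and Garg--Kathuria--Srivastava \cite{GKS}. For (\ref{k2}) and its Bakry--\'Emery version see Huang--Tropp \cite{HT2}. The estimate (\ref{k3}) follows from the Gaussian case by Talagrand's comparison theorem \cite{Tal}. The function $F(x)=\mathrm{diag}(x_{1},\ldots,x_{d})$ shows that all three are sharp: take independent symmetric exponential coordinates in (\ref{k1}), and Gaussian ones in (\ref{k2}) and (\ref{k3}).

One would like to have the bound $C\sqrt{\log d}$ for nonlinear $F$ under (\ref{lsi}) alone; see \cite{HT2} for a discussion of the attempts to use log-Sobolev inequalities in matrix concentration. Subgaussian bounds do follow from the \emph{complete} log-Sobolev inequality of Gao--Junge--LaRacuente \cite{GJL}, which is an assumption on matrix-valued functions; see also the recent work of Gao--Junge--Xu--Zhang \cite{GJXZ}. The complete constant can be bounded by a uniform mixing time \cite{GJLL}, but that quantity depends on the size of the underlying space. As far as we know, (\ref{k1}) has been the best estimate that uses only (\ref{lsi}).

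In this paper we show that the scalar inequality gives the Gaussian bound up to an iterated logarithm. Put
\begin{align*}
\ell_{d}=\log d\cdot\log\log d.
\end{align*}

\begin{theorem}\label{main}
Let $n\geq1$ and let $X$ satisfy \textup{(\ref{lsi})}. Then for every smooth $F:\R^{n}\to\Hd$ with $\E\,\|F(X)\|^{2}<\infty$ we have
\begin{align}\label{mean}
\E\,\|F(X)-\E F\|\leq C\sqrt{\ell_{d}\,\E\,\|\Gamma(F)(X)\|}.
\end{align}
Consequently, for every $\alpha>1/2$,
\begin{align}\label{expo}
\log\E\,e^{\|F(X)-\E F\|}\leq C\sqrt{\ell_{d}\,\E\,\|\Gamma(F)(X)\|}+\frac{1}{2\alpha-1}\log\E\,e^{\alpha\|\Gamma(F)(X)\|},
\end{align}
and if $\|\Gamma(F)\|\leq1$ everywhere, then
\begin{align}\label{tail}
\mathbb{P}\big(\|F(X)-\E F\|\geq C\sqrt{\ell_{d}}+s\big)\leq e^{-s^{2}/2}\quad\text{for all}\quad s\geq0.
\end{align}
\end{theorem}

By the diagonal Gaussian example, $\ell_{d}$ cannot be replaced by anything of smaller order than $\log d$. We do not know whether the factor $\log\log d$ can be removed.

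A recent preprint \cite{OAI} proves that a centered log-concave vector with a density and with subgaussian parameter $a$ satisfies $\Ent\,g^{2}\leq Ca^{2}\,\E|\nabla g|^{2}$. Combining that result with Theorem~\ref{main}, one can drop the uniform convexity assumed in (\ref{k2}).

\begin{corollary}\label{logc}
Let $X$ have a log-concave density on $\R^{n}$, and assume that $\E\,e^{\langle\theta,X\rangle}\leq e^{a^{2}|\theta|^{2}/2}$ for all $\theta\in\R^{n}$. Then for $F$ as in Theorem~\ref{main},
\begin{align*}
\log\E\,e^{\|F(X)-\E F\|}\leq Ca\sqrt{\ell_{d}\,\E\,\|\Gamma(F)(X)\|}+\log\E\,e^{Ca^{2}\|\Gamma(F)(X)\|}.
\end{align*}
\end{corollary}

Our argument does not use the chain rule, so it works in discrete spaces too. Let $P_{t}=e^{tL}$ be a semigroup of Markov kernels on a standard Borel probability space $(\Omega,\mu)$, symmetric and strongly continuous in $L^{2}(\mu)$. Assume that
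\begin{align}\label{decay}
\Ent\,P_{t}g\leq e^{-2t}\,\Ent\,g\quad\text{for all integrable } g\geq0 \text{ and all } t\geq0.
\end{align}
For diffusions this is the log-Sobolev inequality, and for Markov chains it is the modified log-Sobolev inequality. Call $F:\Omega\to\Hd$ \emph{admissible} if it is bounded and the entries of $F$ and $F^{2}$ lie in the $L^{2}$ domain of $L$. For such $F$ set
\begin{align*}
\Gamma(F)=\tfrac12\big(L(F^{2})-F\,(LF)-(LF)\,F\big).
\end{align*}
On a finite set with jump rates $q(x,y)$ every $F$ is admissible, and $\Gamma(F)(x)=\frac12\sum_{y}q(x,y)(F(y)-F(x))^{2}$.

\begin{theorem}\label{semi}
Assume \textup{(\ref{decay})}. Then every admissible $F:\Omega\to\Hd$ satisfies
\begin{align}
\E\,\|F-\E F\|&\leq C\sqrt{\ell_{d}\,\E\,\|\Gamma(F)\|},\label{smean}\\
\log\E\,e^{\|F-\E F\|}&\leq C\sqrt{\ell_{d}\,\E\,\|\Gamma(F)\|}+\log\E\,e^{2\|\Gamma(F)\|}.\label{sexp}
\end{align}
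\end{theorem}

For example, let $P$ be the bases-exchange walk of a matroid of rank $r$. Cryan--Guo--Mousa \cite{CGM} proved that $L=2r(P-\mathrm{Id})$ satisfies (\ref{decay}). Hence, if $\|F(B)-F(B')\|\leq1$ whenever the bases $B,B'$ differ by one exchange, then $\E\,\|F-\E F\|\leq C\sqrt{r\ell_{d}}$ for a uniformly random basis.

The passage from scalars to matrices rests on a statement about a single pair $(X,Y)$ of random variables with values in standard Borel spaces. We say that the pair \emph{contracts entropy by the factor} $\eta$ if
\begin{align}\label{sdpi}
\Ent\,\E\big(g(X)\,|\,Y\big)\leq\eta\,\Ent\,g(X)\quad\text{for all integrable } g\geq0.
\end{align}
This is also known as a strong data processing inequality. Recall that the type $2$ constant of a normed space $V$ is the least $T$ such that $\E\,\|\sum_{i}\varepsilon_{i}v_{i}\|^{2}\leq T^{2}\sum_{i}\|v_{i}\|^{2}$ for all finite families $v_{i}\in V$, where the $\varepsilon_{i}$ are independent random signs. We write $\|\xi\|_{L^{2}}=(\E\,\|\xi\|^{2})^{1/2}$.

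\begin{theorem}\label{key}
Assume \textup{(\ref{sdpi})} with $0<\eta\leq1/2$. Let $V$ be a real normed space of dimension $m$ with type $2$ constant $T$. Then for every square integrable $V$-valued $F(Y)$,
\begin{align}\label{keyineq}
\big\|\E\big(F(Y)\,|\,X\big)-\E F\big\|_{L^{2}}\leq80\,T\sqrt{\eta}\,\log\Big(\frac{m}{\eta}\Big)\,\|F(Y)-\E F\|_{L^{2}}.
\end{align}
\end{theorem}

This is sharp up to the logarithm. Indeed, let $X$ be uniform on $\{-1,1\}^{m}$, let $j$ be an independent uniform index, and let $Y=(j,X_{j})$. Then (\ref{sdpi}) holds with $\eta=1/m$, by superadditivity of relative entropy with respect to a product measure. Take $V=\ell_{1}^{m}$, so that $T\sqrt{\eta}=1$, and $F(Y)=X_{j}e_{j}$. Both $F(Y)$ and $\E(F(Y)|X)=X/m$ have mean zero and norm one.

The space $\Hd$ has dimension $d^{2}$ and $T\leq C\sqrt{\log d}$, see \cite{TJ}. So (\ref{decay}) and Theorem~\ref{key} give, for $F:\Omega\to\Hd$,
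\begin{align}\label{relax}
\|P_{t}F-\E F\|_{L^{2}}\leq Ce^{-t}(t+\log d)\sqrt{\log d}\ \|F-\E F\|_{L^{2}}\quad\text{for all}\quad t\geq1.
\end{align}
In other words, the semigroup relaxes in the operator norm by time $C\log\log d$. This order is optimal, whereas a spectral gap guarantees only $C\log d$; see Section~\ref{remarks}. A separate estimate shows that in time $t$ the function moves by at most $C\sqrt{t\log d\ \E\|\Gamma(F)\|}$ on average. Together these two facts give (\ref{smean}).

To prove Theorem~\ref{key} we forget $X$ gradually. We start from a discretization $U_{0}$ of $\E(F(Y)|X)$, and we let $U_{k+1}$ consist of about $1/(2\eta)$ independent samples from the conditional law of $Y$ given $U_{k}$. There are few enough samples for (\ref{sdpi}) to halve the information about $X$ at each step. There are also enough of them to keep $\E(F(Y)|U_{k})$ almost unchanged. After $C\log(m/\eta)$ steps nearly no information is left, so the conditional expectation is close to $\E F$.

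Several ingredients have classical sources. Approximating a barycenter by an empirical mean is Maurey's method \cite{Pis}. The decay of information when the number of copies times the contraction factor is below one goes back to Evans--Schulman \cite{ES}. Naor \cite{Naor} derived vector-valued Poincar\'e inequalities by combining a relaxation time with a short time estimate. Our short time estimate, Lemma~\ref{short}, is a discrete form of the Otto--Villani argument \cite{OV}, whose noncommutative version appears in \cite{RD}. The new point is Theorem~\ref{key} and its proof by repeated resampling.

As an application, in Section~\ref{appl} we treat uniformly smooth targets.

\begin{theorem}\label{smooth}
Let $V$ be a real normed space of dimension $m\geq3$ such that
\begin{align}\label{2smooth}
\|u+v\|^{2}+\|u-v\|^{2}\leq2\|u\|^{2}+2S^{2}\|v\|^{2}\quad\text{for all}\quad u,v\in V.
\end{align}
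Let $\Omega$ be finite, and let $P_{t}$ have jump rates $q(x,y)$ and satisfy \textup{(\ref{decay})}. Then for all $F:\Omega\to V$,
\begin{align*}
\E\,\|F-\E F\|^{2}\leq CS^{2}\log(S\log m)\sum_{x,y\in\Omega}\mu(x)q(x,y)\|F(x)-F(y)\|^{2}.
\end{align*}
\end{theorem}

With only a spectral gap, the method of \cite{Naor} gives $\log m$ in place of $\log(S\log m)$. We also show that the dual form of (\ref{keyineq}) is a data processing estimate for quantum states. A \emph{state} is a positive semidefinite $\rho\in\Hd$ with $\tr\rho=1$, and $\|\cdot\|_{1}$ denotes the trace norm. If (\ref{sdpi}) holds with $0<\eta\leq1/2$, then for every state-valued $\rho(X)$,
\begin{align}\label{quantum}
\E\,\big\|\E\big(\rho(X)\,|\,Y\big)-\E\rho\big\|_{1}\leq C\sqrt{\eta\log d}\,\log\Big(\frac{d}{\eta}\Big).
\end{align}
Thus an encoding of $X$ into far fewer than $\eta^{-1/3}$ qubits is almost independent of $Y$, although the hypothesis is purely classical.

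\section{Proofs of Theorems~\ref{main}, \ref{semi}, \ref{key} and Corollary~\ref{logc}}

\subsection{Step 1. Mutual information and discretization}

We write $D(\cdot\,\|\,\cdot)$ for relative entropy, $\mathcal{L}(W|U)$ for a conditional law, and
\begin{align*}
I(U;W)=\E\,D\big(\mathcal{L}(W|U)\,\|\,\mathcal{L}(W)\big)=I(W;U)
\end{align*}
for mutual information. We use the following standard facts, see \cite{PW}.
\begin{itemize}
\item[(a)] $I(U;W)\leq\E\,D(\mathcal{L}(W|U)\,\|\,\pi)$ for every probability measure $\pi$.
\item[(b)] If $W,U,U'$ is a Markov chain, then $I(U';W)\leq I(U';U)$.
\item[(c)] If $U$ takes countably many values and $\sum_{u}w(u)\leq1$ with $w>0$, then $I(U;W)\leq\E\log(1/w(U))$.
\item[(d)] $\int(\sqrt{g}-1)^{2}d\nu\leq\int g\log g\,d\nu$ for every probability density $g$ with respect to a probability measure $\nu$.
\end{itemize}

\begin{lemma}\label{conseq}
Assume \textup{(\ref{sdpi})}. Then
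\begin{itemize}
\item[1.] $I(U;Y)\leq\eta\,I(U;X)$ whenever $Y,X,U$ is a Markov chain;
\item[2.] $\Var\,\E(h(Y)|X)\leq\eta\,\Var\,h(Y)$ for every real square integrable $h(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
For the first part we may assume $I(U;X)<\infty$. For almost every $u$, the law of $X$ given $U=u$ then has a density $g_{u}$ with respect to $\mathcal{L}(X)$. By the Markov property, the law of $Y$ given $U=u$ has density $\E(g_{u}(X)|Y)$ with respect to $\mathcal{L}(Y)$. Apply (\ref{sdpi}) to $g_{u}$ and integrate in $u$.

For the second part take $g=1+s\varphi$ in (\ref{sdpi}), with $\varphi$ bounded and of mean zero, and let $s\to0$. We find that $\varphi(X)\mapsto\E(\varphi(X)|Y)$ has norm at most $\sqrt{\eta}$ between the mean zero subspaces of $L^{2}$. Its adjoint is $h(Y)\mapsto\E(h(Y)|X)$.
\end{proof}

The dimension of $V$ enters only through the next lemma.

\begin{lemma}\label{net}
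Let $H=H(X)$ take values in an $m$-dimensional normed space $V$, let $\E\,\|H\|\leq1$, and let $0<\varepsilon\leq1$. There is a $V$-valued function $U_{0}$ of $X$ such that
\begin{align*}
\|H-U_{0}\|\leq\varepsilon\quad\text{and}\quad I(U_{0};X)\leq9m/\varepsilon.
\end{align*}
\end{lemma}

\begin{proof}
Enumerate a maximal $\varepsilon$-separated set $\mathcal{N}\subset V$, and let $U_{0}$ be its first point within distance $\varepsilon$ of $H$. By comparison of volumes, the ball of radius $r$ about the origin contains at most $(1+2r/\varepsilon)^{m}\leq e^{2mr/\varepsilon}$ points of $\mathcal{N}$. Put $r(u)=\lfloor\|u\|\rfloor+1$ and $w(u)=e^{-3m\,r(u)/\varepsilon}$. Then
\begin{align*}
\sum_{u\in\mathcal{N}}w(u)\leq\sum_{r\geq1}e^{-mr/\varepsilon}\leq\sum_{r\geq1}e^{-r}<1.
\end{align*}
Since $\E\,r(U_{0})\leq\E\,\|H\|+\varepsilon+1\leq3$, the claim follows from (c).
\end{proof}

\subsection{Step 2. The resampling argument}

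Here we prove Theorem~\ref{key}. We may assume that $\E F(Y)=0$ and $\|F(Y)\|_{L^{2}}=1$. Let $\nu$ be the law of $Y$, and set
\begin{align*}
H=\E\big(F(Y)\,|\,X\big),\qquad J=\Big\lfloor\frac{1}{2\eta}\Big\rfloor,\qquad\text{so that}\qquad\frac{1}{4\eta}\leq J\leq\frac{1}{2\eta}.
\end{align*}
Take $U_{0}$ from Lemma~\ref{net} with $\varepsilon=\sqrt{\eta}$. Once $U_{0},\ldots,U_{k}$ are constructed, let $\pi_{k}=\mathcal{L}(Y|U_{k})$. This is a random probability measure determined by $U_{k}$. Enlarging the probability space, we choose
\begin{align*}
U_{k+1}=(Y_{k,1},\ldots,Y_{k,J})
\end{align*}
so that its conditional law given $(Y,X,U_{0},\ldots,U_{k})$ is $\pi_{k}^{\otimes J}$. Thus $Y,X,U_{0},U_{1},\ldots$ is a Markov chain, and each $Y_{k,i}$ has law $\E\,\pi_{k}=\nu$. Define
\begin{align*}
M_{k}=\E\big(F(Y)\,|\,U_{k}\big)=\int F\,d\pi_{k}.
\end{align*}
By the Markov property, $M_{0}=\E(H|U_{0})$ and $M_{k+1}=\E(M_{k}|U_{k+1})$. Writing $H-M_{0}=(H-U_{0})-\E(H-U_{0}|U_{0})$, we see that
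\begin{align}\label{start}
\|H-M_{0}\|_{L^{2}}\leq2\sqrt{\eta}.
\end{align}

\begin{lemma}\label{round}
For every $k\geq0$ we have
\begin{align*}
I(U_{k+1};X)\leq\tfrac12\,I(U_{k};X)\qquad\text{and}\qquad\|M_{k}-M_{k+1}\|_{L^{2}}\leq8T\sqrt{\eta}.
\end{align*}
\end{lemma}

\begin{proof}
Using (b), (a), additivity of relative entropy over products, and Lemma~\ref{conseq}, in this order, we get
\begin{align*}
I(U_{k+1};X)\leq I(U_{k+1};U_{k})\leq\E\,D\big(\pi_{k}^{\otimes J}\,\|\,\nu^{\otimes J}\big)=J\,I(U_{k};Y)\leq J\eta\,I(U_{k};X).
\end{align*}
Since $J\eta\leq1/2$, this is the first claim.

Next, let $A=\frac1J\sum_{i=1}^{J}F(Y_{k,i})$. Given $U_{k}$, the vectors $F(Y_{k,i})$ are independent with mean $M_{k}$. Symmetrization conditionally on $U_{k}$ and the definition of $T$ yield
\begin{align*}
\E\,\|A-M_{k}\|^{2}\leq\frac{4}{J^{2}}\,\E\,\Big\|\sum_{i=1}^{J}\varepsilon_{i}F(Y_{k,i})\Big\|^{2}\leq\frac{4T^{2}}{J^{2}}\sum_{i=1}^{J}\E\,\|F(Y_{k,i})\|^{2}=\frac{4T^{2}}{J}\leq16T^{2}\eta.
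\end{align*}
The vector $A$ is a function of $U_{k+1}$, so $A-M_{k+1}=\E(A-M_{k}|U_{k+1})$. By Jensen's inequality,
\begin{align*}
\|M_{k}-M_{k+1}\|_{L^{2}}\leq\|M_{k}-A\|_{L^{2}}+\|A-M_{k+1}\|_{L^{2}}\leq2\|A-M_{k}\|_{L^{2}}\leq8T\sqrt{\eta}.
\end{align*}
\end{proof}

\begin{lemma}\label{stop}
If $I(U_{k};X)\leq\eta$, then $\|M_{k}\|_{L^{2}}\leq2\sqrt{\eta}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{conseq} we have $I(U_{k};Y)\leq\eta^{2}$. In particular, $\pi_{k}$ has a random density $g$ with respect to $\nu$. Since $\int F\,d\nu=0$, we can write $M_{k}=\int F\,(\sqrt{g}+1)(\sqrt{g}-1)\,d\nu$. The Cauchy--Schwarz inequality, the identity $\E\,\pi_{k}=\nu$, and (d) give
\begin{align*}
\E\,\|M_{k}\|\leq\Big(\E\int\|F\|^{2}(2g+2)\,d\nu\Big)^{1/2}\Big(\E\int(\sqrt{g}-1)^{2}d\nu\Big)^{1/2}\leq2\sqrt{I(U_{k};Y)}\leq2\eta.
\end{align*}
To pass to $L^{2}$, let $h=\|F\|-\E\,\|F(Y)\|$ and $Z=\E(h(Y)|U_{k})$. Then $\|M_{k}\|\leq1+Z$. By the Markov property, $Z$ is a conditional expectation of $\E(h(Y)|X)$, so Lemma~\ref{conseq} gives $\E Z^{2}\leq\eta$. Therefore
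\begin{align*}
\|M_{k}\|_{L^{2}}^{2}\leq\E\,\|M_{k}\|(1+Z)\leq2\eta+\sqrt{\eta}\,\|M_{k}\|_{L^{2}},
\end{align*}
and this forces $\|M_{k}\|_{L^{2}}\leq2\sqrt{\eta}$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{key}}. Let $K$ be the least integer with $2^{K}\geq9m\eta^{-3/2}$. Since $18\leq\eta^{-9/2}$, we have
\begin{align*}
K\leq\log_{2}(18m\eta^{-3/2})\leq6\log_{2}(m/\eta).
\end{align*}
Lemmas~\ref{net} and~\ref{round} give $I(U_{K};X)\leq2^{-K}\cdot9m\eta^{-1/2}\leq\eta$. Hence, by (\ref{start}) and Lemmas~\ref{round} and~\ref{stop},
\begin{align*}
\|H\|_{L^{2}}\leq\|H-M_{0}\|_{L^{2}}+\sum_{k=0}^{K-1}\|M_{k}-M_{k+1}\|_{L^{2}}+\|M_{K}\|_{L^{2}}\leq(4+8KT)\sqrt{\eta}.
\end{align*}
As $T\geq1$ and $\log_{2}(m/\eta)\geq1$, the right side is at most $52\,T\sqrt{\eta}\log_{2}(m/\eta)\leq80\,T\sqrt{\eta}\log(m/\eta)$. $\hfill\square$

\subsection{Step 3. A short time estimate}

Fix an admissible $F:\Omega\to\Hd$. For $\delta>0$ let $(X,Y)$ be the pair with law $\mu(dx)P_{\delta}(x,dy)$. It has the same law as $(Y,X)$. Put
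\begin{align*}
W_{\delta}(x)=\int\big(F(y)-F(x)\big)^{2}P_{\delta}(x,dy).
\end{align*}
Expanding the square gives $W_{\delta}=\big(P_{\delta}(F^{2})-F^{2}\big)-F(P_{\delta}F-F)-(P_{\delta}F-F)F$. So admissibility implies
\begin{align}\label{limit}
\frac{W_{\delta}}{2\delta}\to\Gamma(F)\quad\text{in } L^{2}(\mu)\quad\text{as}\quad\delta\to0.
\end{align}
For positive definite states we write $D(\rho\,\|\,\tau)=\tr\rho(\log\rho-\log\tau)$.

\begin{lemma}\label{hell}
For positive definite states $\rho,\tau$ and $A\in\Hd$ we have $D(\rho\,\|\,\tau)\geq0$ and
\begin{align*}
\tr\big((\rho-\tau)A\big)\leq\sqrt{D(\rho\,\|\,\tau)}\,\Big(\sqrt{\tr\rho A^{2}}+\sqrt{\tr\tau A^{2}}\Big).
\end{align*}
\end{lemma}

\begin{proof}
The commutator of $\sqrt{\rho}$ and $\sqrt{\tau}$ is skew-Hermitian. Hence, with $\|\cdot\|_{2}$ denoting the Hilbert--Schmidt norm,
\begin{align*}
\tr\big((\rho-\tau)A\big)=\mathrm{Re}\,\tr\big((\sqrt{\rho}-\sqrt{\tau})(\sqrt{\rho}+\sqrt{\tau})A\big)\leq\|\sqrt{\rho}-\sqrt{\tau}\|_{2}\big(\|\sqrt{\rho}A\|_{2}+\|\sqrt{\tau}A\|_{2}\big).
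\end{align*}
Here $\|\sqrt{\rho}A\|_{2}^{2}=\tr\rho A^{2}$, and likewise for $\tau$. Let $r_{a},u_{a}$ be the eigenvalues and orthonormal eigenvectors of $\rho$, and let $t_{b},v_{b}$ be those of $\tau$. Then $p_{ab}=r_{a}|\langle u_{a},v_{b}\rangle|^{2}$ and $q_{ab}=t_{b}|\langle u_{a},v_{b}\rangle|^{2}$ are probability vectors with the same support. By (d),
\begin{align*}
\|\sqrt{\rho}-\sqrt{\tau}\|_{2}^{2}=\sum_{a,b}(\sqrt{p_{ab}}-\sqrt{q_{ab}})^{2}\leq\sum_{a,b}p_{ab}\log\frac{r_{a}}{t_{b}}=D(\rho\,\|\,\tau).
\end{align*}
\end{proof}

The next lemma does not use (\ref{decay}).

\begin{lemma}\label{short}
For every $t>0$ we have $\E\,\|F-P_{t}F\|\leq2\sqrt{t\log(2d)\,\E\,\|\Gamma(F)\|}$.
\end{lemma}

\begin{proof}
It suffices to prove
\begin{align}\label{top}
\E\,\lambda_{\max}(F-P_{t}F)\leq2\sqrt{t\log d\ \E\,\|\Gamma(F)\|},
\end{align}
because we can then apply (\ref{top}) to the block matrix $\mathrm{diag}(F,-F)$ of size $2d$.

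Let $\rho$ be a measurable state-valued function on $\Omega$ whose eigenvalues are bounded away from zero. Fix an integer $N\geq1$, let $\delta=t/(2N)$, and set
\begin{align*}
\rho_{j}=P_{j\delta}\,\rho,\qquad s_{j}=-\E\,\tr\rho_{j}\log\rho_{j}\in[0,\log d].
\end{align*}
Since $\E(\rho_{j}(X)|Y)=\rho_{j+1}(Y)$, we have
\begin{align}\label{incr}
\E\,D\big(\rho_{j}(X)\,\|\,\rho_{j+1}(Y)\big)=s_{j+1}-s_{j}.
\end{align}
In particular, $s_{j}$ is nondecreasing. Using $\E(\rho_{j+1}(Y)|X)=\rho_{j+2}(X)$ and then $\E(\rho_{j}(X)|Y)=\rho_{j+1}(Y)$, we obtain
\begin{align*}
\E\,\tr(\rho_{j}-\rho_{j+2})F&=\E\,\tr\big(\rho_{j}(X)-\rho_{j+1}(Y)\big)F(X)\\
&=\E\,\tr\big(\rho_{j}(X)-\rho_{j+1}(Y)\big)A,\qquad\text{where } A=F(X)-F(Y).
\end{align*}
Conditioning on $X$ gives $\E\,\tr\rho_{j}(X)A^{2}=\E\,\tr\rho_{j}W_{\delta}\leq\E\,\|W_{\delta}\|$. Conditioning on $Y$ gives the same bound for $\E\,\tr\rho_{j+1}(Y)A^{2}$. So Lemma~\ref{hell}, the Cauchy--Schwarz inequality and (\ref{incr}) imply
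\begin{align*}
\E\,\tr(\rho_{j}-\rho_{j+2})F\leq2\sqrt{(s_{j+1}-s_{j})\,\E\,\|W_{\delta}\|}.
\end{align*}
Now sum over the $N$ indices $j=0,2,\ldots,2N-2$. By the symmetry of $P_{t}$ and the Cauchy--Schwarz inequality,
\begin{align*}
\E\,\tr\rho\,(F-P_{t}F)=\E\,\tr(\rho_{0}-\rho_{2N})F\leq2\sqrt{N\log d\ \E\,\|W_{\delta}\|}.
\end{align*}
By (\ref{limit}), $N\,\E\,\|W_{\delta}\|\to t\,\E\,\|\Gamma(F)\|$ as $N\to\infty$.

Finally, let $\Pi(x)$ be the orthogonal projection onto the top eigenspace of $(F-P_{t}F)(x)$. Take $\rho=(1-\kappa)\Pi/\tr\Pi+\kappa\,\mathrm{I}/d$ and let $\kappa\downarrow0$. This proves (\ref{top}).
\end{proof}

\subsection{Step 4. Fluctuations of the norm}

The last lemma is the scalar argument of Herbst and Bobkov--G\"otze \cite{BG}, applied to the norm.

\begin{lemma}\label{herbst}
Assume \textup{(\ref{decay})}, let $F$ be admissible, and let $f=\|F\|$. Then
\begin{align*}
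\Var f\leq2\,\E\,\|\Gamma(F)\|\qquad\text{and}\qquad\log\E\,e^{f-\E f}\leq\log\E\,e^{2\|\Gamma(F)\|}.
\end{align*}
\end{lemma}

\begin{proof}
Given $x$, choose a unit vector $u$ with $|F(x)u|=f(x)$. Then $f(x)-f(y)\leq|(F(x)-F(y))u|$ for all $y$, and so
\begin{align*}
\int\big(f(x)-f(y)\big)_{+}^{2}\,P_{\delta}(x,dy)\leq\langle W_{\delta}(x)u,u\rangle\leq\|W_{\delta}(x)\|.
\end{align*}
Let $g=e^{\lambda f}$ with $\lambda>0$. We use (\ref{decay}), the convexity of $s\log s$, the symmetry of $(X,Y)$, and the inequality $e^{a}-e^{b}\leq e^{a}(a-b)$ to get
\begin{align*}
(1-e^{-2\delta})\Ent\,g&\leq\Ent\,g-\Ent\,P_{\delta}g\leq\E\,(g-P_{\delta}g)\log g\\
&=\lambda\,\E\,\big(g(X)-g(Y)\big)\big(f(X)-f(Y)\big)_{+}\\
&\leq\lambda^{2}\,\E\,g(X)\big(f(X)-f(Y)\big)_{+}^{2}\leq\lambda^{2}\,\E\,g\,\|W_{\delta}\|.
\end{align*}
Dividing by $2\delta$ and using (\ref{limit}), we arrive at
\begin{align}\label{mlsi}
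\Ent\,e^{\lambda f}\leq\lambda^{2}\,\E\,e^{\lambda f}\|\Gamma(F)\|.
\end{align}
The variance bound follows on letting $\lambda\to0$.

Let $\beta=\log\E\,e^{2\|\Gamma(F)\|}$, which we may assume finite. The variational formula for entropy gives $2\,\E\,g\|\Gamma(F)\|\leq\Ent\,g+\beta\,\E g$. Together with (\ref{mlsi}), this yields $\Ent\,g\leq\lambda^{2}\beta\,\E g$ for $0<\lambda\leq1$. Equivalently,
\begin{align*}
\frac{d}{d\lambda}\Big(\frac{1}{\lambda}\log\E\,e^{\lambda f}\Big)\leq\beta,
\end{align*}
and it remains to integrate over $(0,1]$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{semi}}. Subtracting a constant matrix preserves admissibility and $\Gamma(F)$, so we may assume $\E F=0$. Write $v=\E\,\|\Gamma(F)\|$.

The pair with law $\mu(dx)P_{t}(x,dy)$ satisfies (\ref{sdpi}) with $\eta=e^{-2t}$, so Theorem~\ref{key} with $V=\Hd$ gives (\ref{relax}). Choose $t=2\log\log d+C_{0}$, where $C_{0}$ is a large enough absolute constant. Then (\ref{relax}) gives $\|P_{t}F\|_{L^{2}}\leq\frac12\|F\|_{L^{2}}$. By Lemma~\ref{herbst} we have $\|F\|_{L^{2}}\leq\E\,\|F\|+\sqrt{2v}$. Together with Lemma~\ref{short}, this gives
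\begin{align*}
\E\,\|F\|\leq\E\,\|F-P_{t}F\|+\|P_{t}F\|_{L^{2}}\leq2\sqrt{tv\log(2d)}+\tfrac12\big(\E\,\|F\|+\sqrt{2v}\big).
\end{align*}
Therefore
\begin{align}\label{final}
\E\,\|F\|\leq4\sqrt{tv\log(2d)}+\sqrt{2v}.
\end{align}
Since $d\geq3$, we have $t\leq C\log\log d$, and (\ref{smean}) follows. The inequality (\ref{sexp}) follows from (\ref{smean}) and Lemma~\ref{herbst}. $\hfill\square$

\vskip0.5cm

\noindent{\em Proof of Theorem~\ref{main}}. We may assume $\E\,\|\Gamma(F)(X)\|<\infty$. Let $\chi$ be a smooth compactly supported function equal to $1$ near the origin. As $R\to\infty$, the function $\chi(x/R)F(x)$ and its first derivatives converge to $F$ and its first derivatives in $L^{2}$ of the law of $X$. So it is enough to prove (\ref{mean}) for compactly supported $F$.

Let $G$ be a standard Gaussian vector independent of $X$, and let $X_{\varepsilon}=\sqrt{1-\varepsilon}\,X+\sqrt{\varepsilon}\,G$. The inequality (\ref{lsi}) is preserved by products and by $1$-Lipschitz maps, so $X_{\varepsilon}$ satisfies it. Moreover, $X_{\varepsilon}$ has a smooth positive density $e^{-u}$. The operator $L=\Delta-\nabla u\cdot\nabla$ generates a symmetric Markov semigroup, and for this semigroup (\ref{lsi}) is equivalent to (\ref{decay}), see \cite[Theorem~5.2.1]{BGL}. A smooth compactly supported $F$ is admissible, and our two definitions of $\Gamma(F)$ agree. Thus (\ref{smean}) gives (\ref{mean}) for $X_{\varepsilon}$. Letting $\varepsilon\to0$ gives it for $X$.

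For unit vectors $a\in\R^{n}$ and $z\in\mathbb{C}^{d}$ we have
\begin{align*}
\Big|\sum_{j}a_{j}(\partial_{j}F)z\Big|^{2}\leq\sum_{j}|(\partial_{j}F)z|^{2}\leq\|\Gamma(F)\|.
\end{align*}
Hence $f=\|F-\E F\|$ is locally Lipschitz with $|\nabla f|^{2}\leq\|\Gamma(F)\|$, and (\ref{expo}) follows from (\ref{mean}) and (\ref{bg}). If $\|\Gamma(F)\|\leq1$, then applying (\ref{bg}) to $\lambda f$ and letting $\alpha\to\infty$ gives $\E\,e^{\lambda(f-\E f)}\leq e^{\lambda^{2}/2}$. Markov's inequality and (\ref{mean}) now give (\ref{tail}). $\hfill\square$

\vskip0.5cm

\noindent{\em Proof of Corollary~\ref{logc}}. The hypothesis implies $\E X=0$. By the result of \cite{OAI} quoted in the introduction, $X/b$ satisfies (\ref{lsi}) for some $b\leq Ca$. Apply (\ref{expo}) with $\alpha=1$ to $X/b$ and the function $x\mapsto F(bx)$. $\hfill\square$

\section{Applications: the proof of Theorem~\ref{smooth} and the estimate~(\ref{quantum})}\label{appl}

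Adding one vector at a time in (\ref{2smooth}) shows that the type $2$ constant of $V$ is at most $S$. In particular, $S\geq1$. Let $t=2\log(S\log m)+C_{0}$ with $C_{0}$ a large absolute constant. Then $80\,Se^{-t}(2t+\log m)\leq1/2$, and Theorem~\ref{key} gives $\|P_{t}F-\E F\|_{L^{2}}\leq\frac12\|F-\E F\|_{L^{2}}$. Let $(Z_{s})_{s\geq0}$ be the stationary Markov chain with semigroup $P_{s}$. By the triangle inequality and Jensen's inequality,
\begin{align}\label{move}
\|F-\E F\|_{L^{2}}\leq2\|F-P_{t}F\|_{L^{2}}\leq2\|F(Z_{t})-F(Z_{0})\|_{L^{2}}.
\end{align}

Naor--Peres--Schramm--Sheffield \cite{NPSS} proved that (\ref{2smooth}) implies Markov type $2$: for every stationary reversible chain $(\xi_{k})$ on a finite set, every $V$-valued $F$, and every $N\geq1$,
\begin{align*}
\E\,\|F(\xi_{N})-F(\xi_{0})\|^{2}\leq CS^{2}N\,\E\,\|F(\xi_{1})-F(\xi_{0})\|^{2}.
\end{align*}
Applying this to $\xi_{k}=Z_{kt/N}$ and letting $N\to\infty$, we get
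\begin{align*}
\E\,\|F(Z_{t})-F(Z_{0})\|^{2}\leq CS^{2}t\sum_{x,y\in\Omega}\mu(x)q(x,y)\|F(x)-F(y)\|^{2}.
\end{align*}
Since $t\leq C\log(S\log m)$, this and (\ref{move}) prove Theorem~\ref{smooth}.

\vskip0.3cm

To prove (\ref{quantum}), let $B(Y)=\E(\rho(X)|Y)-\E\rho$, and let $F(Y)$ be the sign of the Hermitian matrix $B(Y)$. Then $\|F(Y)-\E F\|\leq2$, and
\begin{align*}
\E\,\|B(Y)\|_{1}=\E\,\tr F(Y)B(Y)=\E\,\tr\rho(X)\big(\E(F(Y)|X)-\E F\big)\leq\big\|\E(F(Y)|X)-\E F\big\|_{L^{2}}.
\end{align*}
It remains to use Theorem~\ref{key} with $V=\Hd$, $m=d^{2}$ and $T\leq C\sqrt{\log d}$.

\section{Concluding remarks}\label{remarks}

The relaxation time $\log\log d$ given by (\ref{relax}) cannot be shortened, even in Gauss space. Let $P_{t}$ be the Ornstein--Uhlenbeck semigroup on $\R^{n}$, let $d=2^{n}$, and let $F(x)$ be the diagonal matrix with entries $\mathrm{sign}\langle\theta,x\rangle$, $\theta\in\{-1,1\}^{n}$. Then $\E F=0$ and $\|F\|=1$ almost everywhere. With $\Phi$ denoting the Gaussian distribution function,
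\begin{align*}
\|P_{t}F(x)\|=2\Phi\Big(\frac{e^{-t}\sum_{j}|x_{j}|}{\sqrt{n(1-e^{-2t})}}\Big)-1.
\end{align*}
For any fixed $\gamma<1/2$ and $t=\gamma\log\log d$, this tends to $1$ in probability as $n\to\infty$.

The entropy assumption cannot be replaced by a spectral gap. Once $\|P_{t}F\|_{L^{2}}\leq\frac12\|F\|_{L^{2}}$ is known for all $F$ of mean zero, the derivation of (\ref{final}) needs only the Poincar\'e inequality. The exponential example from the introduction then shows that, for that measure, any such $t$ is at least $c\log d$.

We have not proved (\ref{mean}) with $\log d$ in place of $\ell_{d}$, nor that the scalar log-Sobolev inequality implies the complete one. The loss comes from Lemma~\ref{short}, which allows the entropy $s_{j}$ to grow at a constant rate throughout the time interval of length $C\log\log d$. By the Gaussian example above, a better relaxation time cannot remove this loss. One would need further information on the decay of matrix entropy within that interval.

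\end{document}
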